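# Re-entrant breakdown patterns in Branly's coherer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vandembroucq, Boccara and Roux found that a layer of aluminium grains breaks down along several paths only for intermediate rise times of the voltage. We derive this behaviour from a network of contacts whose thresholds fall as charge crosses them. For a weak generator and one competing detour, several paths are welded when $\kappa(e^{\tau/\tau_s}-1)(e^{\tau_f/\tau}-1)<1$, and one path when the inequality is reversed. Here $\tau$ is the rise time, $\kappa$ is a geometrical factor, and $\tau_s,\tau_f$ are explicit functions of the contact and circuit parameters. We also obtain the probability of a complex pattern for an arbitrary contact graph with continuous disorder.

## 1. Introduction

An oxidized metal powder turns from an insulator into a conductor under a large enough voltage, an effect known since the work of Calzecchi-Onesti and of Branly [1]. Vandembroucq, Boccara and Roux [2] imaged the resulting paths with an infrared camera. They found a threshold near 500 V, apparently independent of the rise time $\tau=R_0C_0$. Above it, loops and separate paths appeared only for $\tau$ between 30 and 300 µs. They did not explain the return to a single path at short times, and asked for a model relating the critical rise times to the individual contacts.

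Several neighbouring questions have been answered. The transition of one contact is attributed to damage of the oxide followed by microwelding [3]. In the threshold networks of Roux and Herrmann [4], conduction begins on the path of least total threshold. Liu *et al.* [5] determined when a second channel opens under static conditions, and Blanchini *et al.* [6] showed that capacitive networks with sharp thresholds relax to the optimal path. Selection of one path is also known in memristive and nanowire networks [7,8], and delayed breakdown between grains is discussed in [9]. To our knowledge, no earlier model gives the window of rise times observed in [2].

Section 2 introduces a model and solves the competition between its paths exactly. Section 3 derives the window and the probability of complex patterns. Section 4 compares them with the experiment.

## 2. Softening contacts: a solvable model of the coherer

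### 2.1 Principle

The grains and the electrodes $A,B$ are the vertices of a finite connected graph, whose edges are the contacts. A *path* is a self-avoiding chain from $A$ to $B$. A pattern is *complex* if the welded contacts contain at least two distinct paths.

Contacts that switch one at a time to perfect short circuits cannot give such a pattern, whatever their initial resistances and capacitances. The contact that would close a loop is at zero voltage and never switches.

We therefore add gradual damage to the network of [4]. As is usual for oxides [10], damage is measured by the injected charge. Contact $e$ has a threshold $\theta_e>0$, and the contacts differ only by their oxide thickness. A fresh contact has differential resistance $\theta_et_0/Q$ above threshold, and its threshold initially falls by $\theta_e/Q$ per unit charge. This defines a charge $Q$ and a time $t_0$.

Let $\gamma$ be the path of least total threshold, assumed unique, and call that total $V_c$. We take $V_c$, $Q$, $t_0$ as units and call $\ell_e=\theta_e/V_c$ the length of $e$, so that $\ell(\gamma)=1$. The voltage $v_e$, current $i_e$ and injected charge $q_e$ obey

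$$v_e/\ell_e\in\rho(q_e)\,\mathrm{Sgn}(i_e)+r(q_e)\,i_e,\qquad \dot q_e=|i_e|,\tag{1}$$

with $\mathrm{Sgn}(0)=[-1,1]$. The functions $\rho$ and $r$ are Lipschitz and non-increasing, with

- $\rho=1-q$ and $r=1$ for $q\le q_0$, where $0<q_0\le1$;
- $\rho=0$ and $r=r_w>0$ for $q\ge q_w$, when the contact is called *welded*.

They are arbitrary in between.

The coherer is connected across $C_0$, which is charged through $R_0$ from a source $V_{\max}$. Its voltage $u$ and total current $I$ satisfy

$$c\,\dot u=j(u)-I,\qquad j(u)=\varepsilon(1-u/a),\tag{2}$$

$$a=\frac{V_{\max}}{V_c},\qquad c=\frac{C_0V_c}{Q},\qquad \varepsilon=\frac{V_{\max}t_0}{R_0Q}.$$

Initially $u=q_e=0$. We write $j=j(1)$ and $S=\int I\,dt$, and assume $\varepsilon<q_0$. The rise time is varied through $C_0$.

At each instant the currents minimize

$$\sum_e\ell_e\left(\tfrac12r\,i_e^2+\rho|i_e|\right)-uI\tag{3}$$

among flows from $A$ to $B$. This function is strongly convex, so the currents are unique, locally Lipschitz in $(u,q,\ell)$, and bounded for bounded $u$. Since $0\le u<a$, equations (1)–(2) have a unique global solution. It will be enough to exhibit one.

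We often use the following *blocking criterion*. Potentials on a subgraph extend to the whole graph, with no current elsewhere, if and only if the drop across each outside chain joining two of its vertices is at most that chain's threshold $\sum\ell_e\rho(q_e)$. Necessity is clear. For sufficiency, take McShane's extension $\phi(z)=\min_{z'}[\phi(z')+\mathrm{dist}(z,z')]$, where $z'$ runs over the subgraph and distances are threshold sums along outside edges.

### 2.2 Threshold and first path

A *detour* is a chain outside $\gamma$ that meets it only at its ends. Following [5], define

$$\delta=\min_{\rm detours}\frac{\ell(\text{detour})}{\ell(\text{bypassed part of }\gamma)}-1.$$

**Proposition 1.** *For every $\tau$, no current flows if $V_{\max}\le V_c$, and a path is welded if $V_{\max}>V_c$. In the latter case the welded set is exactly $\gamma$ if $u$ never exceeds $1+\delta$. This holds when $\delta\ge(j/c)\ln(1+c)$.*

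*Proof.* For $a\le1$, apply the blocking criterion to $\{A,B\}$.

Let $a>1$ and suppose that no path is welded. Some cut is then never welded, so $S$ is bounded and (2) gives $u\to a$. Stationarity under rescaling of the currents shows that the minimum of (3) is $-\frac12\sum\ell_er\,i_e^2\ge-uI/2$. For $u>1$, a trial current $u-1$ along $\gamma$ gives at most $-(u-1)^2/2$. Hence $uI\ge(u-1)^2$, which contradicts the boundedness of $S$.

From now on $a>1$, and $t=0$ is the instant when $u=1$. Consider the solution carried by $\gamma$ alone. It has $v_e=\ell_eu$ on $\gamma$, so it is valid while $u\le1+\delta$. While $u$ rises, we have $I=u-1+S\le j$ and $\dot u\le j/c$. Thus $dI/du\ge1+cI/j$, and

$$j\ge I\ge\frac jc\left(e^{c(u-1)/j}-1\right).\tag{4}$$

This gives $u-1\le(j/c)\ln(1+c)$. The rise ends in finite time, because $I$ increases while $S\le j$.

Whenever only $\gamma$ conducts, even with unequal $q_e$, we have $I=(u-\bar\rho)/\bar r$. The length-weighted averages $\bar\rho,\bar r$ are non-increasing. So $z=I-j(u)=-c\dot u$ satisfies

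$$\dot z\ge-(1/\bar r+\varepsilon/a)\,z/c.\tag{5}$$

Once $z\ge0$, it remains so. The voltage never rises again, $I\ge j(u)$ stays bounded away from zero, and all of $\gamma$ is welded. ∎

### 2.3 Exact solution with several paths

Only nearly optimal paths compete. We make the following assumption.

**(H)** There is a subgraph $H\supset\gamma$, series–parallel between $A$ and $B$, whose paths have length at most $1+\omega$. All other paths have length at least $1+\Delta$. Moreover $\Delta\le\min(q_0,\min_e\ell_e)$ and $\omega+\varepsilon\le\Delta/6$.

The full graph need not be series–parallel. Section 3.3 shows that configurations violating (H) are negligible for random thresholds.

First consider $H$ without damage, oriented from $A$ to $B$. It has a solution $v_e^0(u),i_e^0(u)$ that is continuous, piecewise linear and non-decreasing in $u$. This follows by induction. Parts in parallel receive the same voltage. Parts in series share it in proportion to their thresholds until they conduct, after which both voltages increase with the common current.

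On conducting edges $dv_e^0/du=\ell_eJ_e$, where $J_e=di_e^0/du$. Thus $J$ is the ohmic current at unit voltage in the conducting subgraph, with resistances $\ell_e$. It is positive throughout that subgraph, which is again series–parallel. Its total $G(u)$ is the differential conductance. It equals $1$ for $1<u<1+\delta$ and, by Rayleigh's monotonicity law, is non-decreasing and at most the ohmic conductance $\bar G$ of $H$.

Now restore the damage and define

$$w(t)=\int_0^te^{-s}\,\dot u(s)\,ds.$$

Suppose that $u$ passes $1+\delta$, at time $t_1$, and put $w_1=w(t_1)$. Let $t_2$ be the next time at which $w=w_1$, and $T$ the time at which $S=\Delta/6$. Set $t^*=\min(t_2,T)$.

**Proposition 2.** *Assume (H). On $[0,t^*]$ the voltage rises until a time $t_m$ and then falls, with $1-S\le u\le1+\varepsilon$. Let $U(w)$ be the voltage at which the value $w$ was reached during the rise. Then, during both rise and fall,*

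$$i_e(t)=e^tY_e(w(t)),\qquad Y_e(w)=\int_0^wJ_e(U(w'))\,dw'.\tag{6}$$

Detours therefore close in the reverse order of their opening. The last one closes when $\int_{t_1}^te^{-s}\dot u\,ds$ returns to zero.

*Proof.* Define the currents by (6), and $u$ by (2). Define the voltages on $H$ by $v_e(0)=v_e^0(1)$ and $\dot v_e=(dv_e^0/du)(U)\,\dot u$. Both Kirchhoff laws hold by linearity. With $J$ and $G$ evaluated at $U$,

$$\dot i_e=i_e+J_e\dot u,\qquad \dot I=I+G\dot u.\tag{7}$$

During the rise $u-1+S\le I\le j$, so the rise ends before $T$, with $u\le1+\varepsilon$. Afterwards $\dot z=I-(G+\varepsilon/a)z/c$ keeps $z$ positive, so $u$ and $w$ decrease.

Before an edge opens, $v_e\le\ell_e$, with equality at the opening. While it conducts, (7) gives $\dot v_e/\ell_e=\dot i_e-i_e$, which preserves $v_e/\ell_e=1-q_e+i_e$. After it closes, $q_e$ is constant and $v_e$ does not increase. Summing along $\gamma$, where $q_e\le S$, gives $u\ge1-S$.

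It remains to exclude reversed voltages and currents outside $H$. For a directed chain $\pi$ of $H$, we have $v(\pi)\ge\ell(\pi)-\omega$ at $t=0$, and $0\le dv^0(\pi)/du\le1$. Since $u$ falls by at most $\varepsilon+S$,

$$v(\pi)\ge\ell(\pi)-\omega-\varepsilon-S\ge\ell(\pi)-\Delta/3>0.$$

Hence (1) holds on $H$.

Let an outside chain $\pi'$, with no interior vertex in $H$, run from $z_1$ to a vertex $z_2$ of lower potential. Directed chains of $H$ from $A$ to $z_1$ and from $z_2$ to $B$ are disjoint, since the potential decreases along them. With $\pi'$ they form a path of length at least $1+\Delta$. The drop across $\pi'$ is therefore at most

$$1+\varepsilon-[1+\Delta-\ell(\pi')]+2\Delta/3<\ell(\pi'),$$

and the blocking criterion applies. ∎

Write $I=e^tY(w)$, so that $w\le Y(w)\le\bar Gw$. The dynamics reduces to

$$c\,\dot w=e^{-t}j(u)-Y(w).\tag{8}$$

## 3. Single and multiple breakdowns

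### 3.1 The phase diagram

The generator of [2] could not supply a conducting sample, which motivates the limit $\varepsilon\to0$. Put

$$\Lambda=\ln(1/\varepsilon),\qquad \tau_*=\Lambda R_0Q/V_c,\qquad\text{so that}\quad \tau/\tau_*=c/\Lambda.$$

**Theorem 1.** *Fix the graph and the contact law, and let $\varepsilon\to0$ with $a$ bounded away from $1$. Suppose that the lengths tend to positive limits whose shortest paths form a series–parallel graph $H$. Suppose also that*

$$\tau/\tau_*\to x\in[0,\infty],\qquad \delta\Lambda/j\to d\in(0,\infty],\qquad G(1+\xi j/\Lambda)\to g(\xi)\ \text{ for almost every }\xi>0.$$

*Define*

$$F(x)=x\int_{xd}^{\infty}\frac{e^{-t}\,dt}{\int_0^te^{-s}g(s/x)\,ds},\tag{9}$$

*with $F=0$ if $x\in\{0,\infty\}$ or $d=\infty$. For small enough $\varepsilon$, the welded set is exactly $\gamma$ if $F<1$, and it is complex if $F>1$.*

Since $1\le g\le\bar G$, the function $F$ lies between $F_0/\bar G$ and $F_0=-x\ln(1-e^{-xd})$. The latter vanishes at both ends and has maximum $(\ln2)^2/d$. For small $d$, the pattern is thus single for fast and slow rises and complex for some intermediate ones.

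The generic case has one competing detour, which bypasses a fraction $\beta$ of the length of $\gamma$. Then $g$ jumps at $\xi=d$ from $1$ to $1/\kappa$, where $\kappa=1-\beta/2\in[\frac12,1]$, as in [5]. Equation (9) becomes

$$F=\kappa x\ln\left[1+\frac1{\kappa(e^{xd}-1)}\right].$$

The main results follow.

- **Phase boundary.** The condition $F>1$ for a complex pattern reads

$$\boxed{\ \kappa\left(e^{\tau/\tau_s}-1\right)\left(e^{\tau_f/\tau}-1\right)<1\ },\qquad \tau_s=t_0\,\frac{V_{\max}-V_c}{V_c\,\delta},\qquad \tau_f=\frac{\Lambda R_0Q}{\kappa V_c}.\tag{10}$$

- **Window.** The solutions form one interval $(\tau_-,\tau_+)$, with $\tau_-\tau_+=\tau_s\tau_f$. It is non-empty if and only if $\tau_f/\tau_s<\ln^2(1+\kappa^{-1/2})$.

- **Independence of the welding law.** The boundary does not depend on $q_0$, $q_w$, $r_w$, or the form of (1) beyond its initial linear part.

To obtain the second point, note that $\ln(e^b-1)$ is strictly convex in $\ln b$, since $b/(1-e^{-b})$ increases. The logarithm of the left side of (10) is therefore strictly convex in $\ln\tau$. It is symmetric about $\tau=\sqrt{\tau_s\tau_f}$ and diverges at both ends.

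### 3.2 Proof of Theorem 1

Two lemmas connect the exact solution to the final pattern. A third bounds the lifetime of the detours.

**Lemma 1 (closed detours stay closed).** *There is $k>0$, depending only on the contact law, with the following property. If (H) holds, $t_2<T$ and $(c+2)(S(t_2)+\varepsilon)\le k$, the welded set is $\gamma$.*

*Proof.* Put $\sigma=S(t_2)$ and continue the solution with current on $\gamma$ only. By (5), $u$ is non-increasing and $\gamma$ is eventually welded. We check the blocking criterion. With $m=S-\sigma$, we have $m\le q_e\le m+\sigma$ on $\gamma$, and $q_e\le\sigma$ elsewhere.

While $m\le q_0/2$, the law is linear and each $v_e/\ell_e-u$ is constant on $\gamma$. The positive voltages $v_e$ do not increase, so the detours remain blocked.

At later times $|v_e/\ell_e-u|\le K_1\sigma$ on $\gamma$, because $\rho,r$ are Lipschitz and $I\le2/r_w$. The threshold of any detour is at least $1-\sigma$ times the length it bypasses. It is thus enough to show that $u\le1-(K_1+1)\sigma$ when $m=q_0/2$.

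Suppose not. For $q_0/4\le m\le q_0/2$ and small $k$, we then have $I\ge u-1+m\ge2\varepsilon$, so $c\dot u\le-I/2$. At the end of this interval $u\le1+\varepsilon-q_0/(8c)$. For small $k$ this is below $1-(K_1+1)\sigma$, a contradiction. ∎

**Lemma 2 (two damaged paths suffice).** *In the setting of Theorem 1, let $c\to\infty$ and fix $\eta>0$. Suppose that at some time $u=1+o(1)$ and $q_e\ge\eta$ on two distinct paths of $H$. Then the pattern is complex for small $\varepsilon$.*

*Proof.* Take the limiting lengths and $u=1$. Let $W$ be any set of welded edges containing at most one path. We claim that some current flows outside $W$.

Otherwise, since currents run strictly down the potential, the flow is zero or is carried by one welded path $\pi$. On $\pi$ we have $|v_e|=\ell_e/\ell(\pi)\le\ell_e$, and elsewhere $|v_e|\le\ell_e\rho(q_e)$. One of the two damaged paths has an edge outside $\pi$, where $\rho<1$. The total drop along that path is then less than its length $1$, which is impossible.

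The relevant charges $\min(q_e,q_w)$ range over a compact set, and there are finitely many $W$. By continuity, $\sum_{e\notin W}|i_e|\ge k'>0$ uniformly for $(u,\ell)$ near the limit. The bounded quantity $\sum_e\min(q_e,q_w)$ thus grows at rate at least $k'$ until two paths are welded. This takes a bounded time, during which $u$ changes only by $O(1/c)$. ∎

**Lemma 3 (lifetime).** *Assume (H), and put $\zeta=(c+2)\delta/j$ and $K=22a/(a-1)$. If a detour opens, then*

$$S(t^*)\le\varepsilon\exp\left[\frac j\delta\,\psi(\zeta)\right],\qquad \psi(\zeta)=\zeta\ln\left(1+\frac{Ke^{-\zeta/2}}{\zeta}\right).\tag{11}$$

*The function $\psi$ is at most $K$, and it vanishes as $\zeta\to0$ and as $\zeta\to\infty$.*

*Proof.* Equation (8) gives $c\dot w\le\varepsilon e^{-t}-w$. Put $h=t^*-t_1$ and $\bar c=c+2$. Since $w(t^*)\ge w_1=e^{-t_1}I(t_1)$,

$$1\le e^{-h/c}+\frac{\varepsilon}{c\,I(t_1)}\int_0^he^{-(h-s)/c-s}\,ds\le e^{-h/\bar c}\left(1+\frac{8\varepsilon}{\bar c\,I(t_1)}\right).$$

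For the last step, the integral is at most $2e^{-h/c}$ when $c\ge2$. When $c\le2$, use $e^{-s}\le e^{-s/\bar c}$.

Proposition 1 gives $\delta<j$. With (4) and $e^b-1\ge be^{b/2}$, this yields $\bar c\,I(t_1)\ge j\zeta e^{\zeta/2-1}$. Hence $h\le(j/\delta)\psi(\zeta)$.

Finally, $S$ and $I$ are at most $\varepsilon$ during the rise, and $\dot I\le I$ during the fall. So $S(t^*)\le\varepsilon e^h$. ∎

We now prove the theorem. Hypothesis (H) holds with $\Delta$ fixed and $\omega\to0$.

*Extreme cases.* Let $x\in\{0,\infty\}$ or $d=\infty$. If no detour opens, Proposition 1 applies. Otherwise $\delta<(j/c)\ln(1+c)$, which forces $c=O(\Lambda^2)$. The exponent in (11) is $o(\Lambda)$, so $S(t^*)\le\varepsilon^{1-o(1)}$. Hence $t_2<T$, and Lemma 1 applies.

*The rise.* Now let $x$ and $d$ be finite and positive, so that $c\to\infty$. We write $\asymp$ for equality up to factors bounded above and below.

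During the rise $\dot w\le je^{-t}/c$, so $I\le\bar Gje^t/c$. On bounded time intervals this is $o(j)$. Hence $t_m\to\infty$, $u-1\sim jt/c$ and $t_1\to xd$. Since $G$ is monotone and bounded,

$$\frac cj\,w(t)\to1-e^{-t},\qquad \frac cj\,Y(w(t))\to\int_0^te^{-s}g(s/x)\,ds.$$

With $w_m=w(t_m)$, the remainder of the rise satisfies $w_m-w(t)\le je^{-t}/c$. It follows that

$$c\int_{w_1}^{w_m}\frac{dw}{Y(w)}=\Lambda\,[F+o(1)].\tag{12}$$

*The fall.* On $[t_1,t^*]$ we have $Y\asymp\varepsilon/c$. Thus $I\asymp\varepsilon e^t/c$, and the same holds for $S$ once $t\ge t_1+1$. The condition $I=j(u)$ at $t_m$ gives $t_m=\ln c+O(1)$.

Write (8) as $c\dot w/Y=-1+j(u)/I$. The last term is $O(ce^{-t})$, so its integral from $t_m$ is bounded. Therefore

$$\ln S(t^*)=t^*-t_m-\Lambda+O(1)=c\int_{w(t^*)}^{w_m}\frac{dw}{Y(w)}-\Lambda+O(1).\tag{13}$$

*Case $F<1$.* Equations (12) and (13) give $S(t^*)\le\varepsilon^{1-F+o(1)}$. So $t_2<T$, and Lemma 1 applies.

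*Case $F>1$.* Since $S(t^*)\le1$, the same equations give

$$c\int_{w_1}^{w(t^*)}\frac{dw}{Y(w)}\ge\Lambda\,[F-1+o(1)].$$

Hence $w(t^*)-w_1\asymp\varepsilon/c$. In particular $t^*=T$, and $\varepsilon e^T/c\asymp1$.

Let $\gamma'$ be a second path opened at $t_1$. For $U>1+\delta$, the currents $J_e$ on $\gamma\cup\gamma'$ have a uniform positive lower bound, since there are finitely many subgraphs and the lengths converge. By (6), the currents $i_e$ on both paths are bounded below throughout $[T-1,T]$. So are the charges $q_e(T)$.

Integrating (2) gives $u(T)\ge1-1/c$, and we know that $u(T)\le1+\varepsilon$. Lemma 2 applies. ∎

### 3.3 Probability of a complex pattern

Now take **any** finite graph. Let the thresholds have a continuous joint density $p$, with compact support among positive values. Correlations, such as those due to stress, are allowed. Fix $V_{\max}$ above all possible values of $V_c$.

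We need a measure $\nu$ describing ties between paths. For each ordered pair $(\gamma,\gamma')$ differing by one detour, choose an edge $e'$ of the detour and set $\theta_{e'}$ so that the two paths have equal threshold. Integrate $\theta(\gamma\setminus\gamma')\,p(\theta)$ over the other thresholds, in the region where both paths are optimal. Summing over pairs and recording $(V_c,\kappa)$ defines $\nu$. It depends on the disorder only, and is non-zero if $p$ is positive at such a tie involving no third path.

**Theorem 2.** *As $\varepsilon\to0$ with $C_0/(\Lambda Q)$ fixed, the probability of a complex pattern is*

$$P(\tau)=\frac\varepsilon\Lambda\left[\int\Big(1-\frac{V_c}{V_{\max}}\Big)D_\kappa\Big(\frac{\tau}{\tau_*}\Big)\,d\nu+o(1)\right],\qquad D_\kappa(x)=\frac1x\ln\left[1+\frac1{\kappa(e^{1/(\kappa x)}-1)}\right].\tag{14}$$

*The integral vanishes for fast and for slow rises. At given $V_c$, whatever the distribution of $\kappa$, it has exactly one maximum, located at*

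$$1.44\,\tau_*<\tau_{\rm peak}<2.27\,\tau_*.\tag{15}$$

*Proof.* By Proposition 1, a complex pattern requires $\delta<\varepsilon$. Let $\gamma'$ be the path through the best detour.

The indicator vectors of three distinct paths are never collinear, so their threshold differences are two linearly independent forms. The event that $\delta<\varepsilon$ and a third path has length below $1+\Lambda^{-2}$ therefore has probability $O(\varepsilon/\Lambda^2)$, which is negligible.

In the remaining cases (H) holds with $H=\gamma\cup\gamma'$ and $\Delta=\Lambda^{-2}$. If $d=\delta\Lambda/j\ge2K$, Lemma 3 gives $S(t^*)\le\varepsilon^{1/2}$, and Lemma 1 gives a single path. Only a bounded range of $d$ contributes.

For each pair, replace the variable $\theta_{e'}$ by $d$. The Jacobian is $\theta(\gamma\setminus\gamma')\,j/\Lambda$. For almost all values of the other thresholds, no third path joins the tie. Theorem 1 then shows that the indicator of a complex pattern tends to that of $d<D_\kappa(\tau/\tau_*)$. Dominated convergence gives (14).

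The limits follow from $D_\kappa\sim e^{-1/(\kappa x)}/(\kappa x)$ as $x\to0$ and $D_\kappa\sim(\ln x)/x$ as $x\to\infty$.

The sets $\{D_\kappa>d\}$ are the windows of section 3.1. So each $D_\kappa$ increases and then decreases, with its maximum at $1/x=\kappa\ln(1+\kappa^{-1/2})$. This value increases with $\kappa$, from $\frac12\ln(1+\sqrt2)$ to $\ln2$. Every maximum of a mixture therefore satisfies (15).

For uniqueness, put $b=1/(\kappa x)$ and $n=1/\kappa-1\in[0,1]$. Then

$$\frac1\kappa\frac{d^2D_\kappa}{db^2}=-\frac n{e^b+n}\left[2-\frac{be^b}{e^b+n}\right]-\frac1{e^b-1}\left[2-\frac{be^b}{e^b-1}\right].$$

If $1/x\le\ln2$, then $b\le2\ln2$ and $be^b/(e^b-1)<1.85$, so both brackets are positive. Every $D_\kappa$, and hence every mixture, is strictly concave in $1/x$ on this range. ∎

The probability need not be small. Take two parallel chains of $N$ contacts, with independent, identically distributed thresholds of relative standard deviation $s$. Each chain acts as a single edge, so $\kappa=\frac12$. Let $N\to\infty$ and $\varepsilon\to0$, with $V_{\max}$ a fixed multiple (above 1) of the mean chain threshold and $s\sqrt{2/N}\,\Lambda/j\to d_0\in(0,\infty)$. The central limit theorem and Theorem 1 give

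$$P(\tau)\to\operatorname{erf}\left[\frac1{\sqrt2\,d_0}\,\frac{\tau_*}{\tau}\ln\coth\frac{\tau_*}{\tau}\right].$$

## 4. Discussion

The model yields the three regions of the phase diagram in [2]. The threshold is independent of the rise time, both fast and slow rises weld one path, and complex patterns occur in between for a fraction of the packings.

The two edges of the window have different causes. With a slow rise, the optimal path is well ahead by the time a detour opens, if one opens at all. This is governed by $\tau_s$, and hence by the contact time $t_0$. With a fast rise, the capacitor is small and its voltage sags early, closing the detours before they are appreciably damaged. This is governed by $\tau_f$, and hence by the contact charge $Q$. The role of the capacitor in the severity of a single oxide breakdown has been noted before [11].

A peak near 100 µs and $V_c=500$ V give, through (15), $\tau_*\approx44$–$69$ µs and $\Lambda R_0Q\approx0.02$–$0.035$ V s. The value of $R_0$ is not reported in [2]. For illustration, $R_0=1$ MΩ and $\Lambda=5$ would give $Q$ of a few nanocoulombs.

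The explanation can be tested with the same apparatus, because $R_0$ and $C_0$ do not enter only through their product. Lowering $C_0$ at fixed $R_0$ eventually suppresses complex patterns. Lowering $R_0$ by a fixed factor at fixed $C_0$ should make them more frequent: to leading order $\tau/\tau_*$ is unchanged, and (14) is proportional to $(V_{\max}-V_c)/R_0$.

These results concern a model, and no new measurements are reported. The contact law (1) is an assumption, and leakage and contact capacitances are neglected. We have also assumed that $\tau$ was varied at fixed $R_0$. Reference [2] says that capacitances set the rise time, but does not state that the resistor was unchanged. Finally, the small parameter of the two theorems is $1/\ln(1/\varepsilon)$, so the numerical comparison is only indicative. Propositions 1 and 2 and the bound (11) involve no limit.
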